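\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[title,titletoc]{appendix}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\pa}{\partial}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\begin{document}

\title{Sharp rigidity for point source scattering\\ in an anisotropic acoustic medium}
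\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Keywords:} Inverse scattering; Point sources; Wave equation; Riemannian metric; Rigidity.}
\endgroup

\begin{abstract}
An anisotropic acoustic medium in $\R^3$ is described by a Riemannian metric that is Euclidean outside the unit
ball $B$. Waves are generated by point sources outside $\Bbar$ and recorded on $\pa B$. We find all sets of sources
whose records distinguish the Euclidean metric from every metric not isometric to it: they are the sets that have at
least three points and do not lie on a line meeting $B$. Whatever the metric, it is enough to record the wave from $p$
up to any time greater than $|p|+1$, and for three sources this threshold is sharp. Chatterjee, Rakesh and Tushir had
proved rigidity for one particular set of ten sources, with a recording time that depends on the unknown metric.
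\end{abstract}

\tableofcontents

\section{Introduction}

How many experiments are needed to detect that an acoustic medium is inhomogeneous, if all sources and receivers must
stay in a region where it is known to be homogeneous? In three dimensions a Riemannian metric, taken modulo
diffeomorphisms, amounts to $6-3=3$ functions of three variables. One source produces one function of three variables
on a receiver surface. This count suggests that three sources are needed and that three might be enough. We prove both
statements, and we determine exactly where the sources may be placed.

The study of formally determined problems for hyperbolic equations in several space dimensions goes back to Bukhgeim
and Klibanov \cite{BK81}, whose source acts inside the unknown medium. Rakesh and Salo \cite{RS20} recovered a
potential using waves sent from outside. For the principal part of the operator, Oksanen, Rakesh and Salo
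\cite{ORS26a} showed that $n(n+1)/2$ plane waves distinguish the Euclidean metric on $\R^n$ from all compactly
supported perturbations not isometric to it, and they treated Lorentzian metrics in \cite{ORS26b}. In
\cite{ORS26c,ORS26d} they compare two non-constant media, one of which obeys geometric restrictions. Those results use
plane waves with further data (complementary solutions or a family of time delays), and a spanning condition that
calls for at least six directions in $\R^3$. Rigidity for point sources was established by Chatterjee, Rakesh and
Tushir \cite{CRT26}, and their article is our starting point.

Let $B$ be the open unit ball of $\R^3$ centered at the origin, and let $g_0$ be the Euclidean metric. A smooth
Riemannian metric $g$ on $\R^3$ is {\em admissible} if $g=g_0$ outside $B$. It is {\em trivial} if $g=\Psi^*g_0$ for a
diffeomorphism $\Psi$ of $\R^3$ which is the identity outside $B$. Put $\Box_g=\pa_t^2-\Delta_g$. For
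$p\in\R^3\setminus\Bbar$, let $U_{p,g}$ be the distributional solution of
\begin{subequations}
\begin{align}
\Box_g U_{p,g}=4\pi H(t)\,\delta(x-p), &\qquad\text{on } \R^3\times\R,\\
U_{p,g}=0, &\qquad\text{on } \R^3\times(-\infty,0),
\end{align}
\end{subequations}
where $H$ is the Heaviside function. Thus $U_{p,g_0}=H(t-|x-p|)/|x-p|$. Given a set $\Pc\subset\R^3\setminus\Bbar$ and
times $T_p\in(0,\infty]$, we consider the condition
\begin{equation}\label{eq:data}
U_{p,g}=U_{p,g_0}\qquad\text{on } \pa B\times(-\infty,T_p),\qquad\forall p\in\Pc.
\end{equation}
Trivial metrics satisfy \eqref{eq:data}. By \cite[Theorem 1.2]{CRT26}, no other admissible metric does if $\Pc$ is a
certain explicit set of ten points\footnote{The set displayed in that theorem has ten elements; the text after it
gives the number as 13.} and $T_p>\sqrt{g_{\max}}\,(2\sqrt2+3)$. Here $g_{\max}\ge1$ is the largest eigenvalue of $g$
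over $\R^3$. The following theorem contains that result.

\begin{theorem}[Three sources suffice]\label{thm:main}
Let $\Pc$ consist of three distinct points of $\R^3\setminus\Bbar$ which do not all lie on one line meeting $B$, and
let $T_p>|p|+1$ for each $p\in\Pc$. Then every admissible metric satisfying \eqref{eq:data} is trivial.
\end{theorem}

There is no smallness, convexity or non-trapping assumption on $g$, and the recording times do not depend on $g$.
The restrictions on the number of sources, on their position and on the times are all needed.

\begin{theorem}[Sharpness]\label{thm:sharp}
In each of the following cases there are non-trivial admissible metrics, arbitrarily close to $g_0$ in $C^\infty$,
which satisfy \eqref{eq:data}:
\begin{enumerate}
\item $\Pc$ has at most two points, and every $T_p$ is infinite;
\item $\Pc$ is any subset of a line meeting $B$, and every $T_p$ is infinite;
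\item $\Pc=\{p_1,p_2,p_3\}$, $T_{p_1}=T_{p_2}=\infty$ and $T_{p_3}<|p_3|+1$.
\end{enumerate}
\end{theorem}

The two theorems give a complete classification. {\em For any set $\Pc\subset\R^3\setminus\Bbar$ and any times
$T_p>|p|+1$, condition \eqref{eq:data} forces $g$ to be trivial if and only if $\Pc$ has at least three points and is
not contained in a line meeting $B$.} We do not treat the borderline time $T_p=|p|+1$. As in \cite{CRT26,ORS26a}, one
of the two metrics being compared is Euclidean, and we make no claim about two arbitrary metrics.

The proof of Theorem \ref{thm:main} has two parts.
\begin{itemize}
\item We first show that the distance $\alpha_p$ from a source is smooth and satisfies
$\Delta_g\alpha_p=2/\alpha_p$. For longer recording times this is proved in \cite{CRT26}, following the plan of
\cite{ORS26a}, through a study of the geodesics and unique continuation for the wave equation. We use conservation of
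energy instead, which gives the sharp time. The concluding observation, that the amplitude multiplied by $\alpha_p$ is
harmonic, is taken from \cite{CRT26}. So is the use of linear relations among the $\alpha_p^2$ for collinear sources.
\item We then show that three such distance functions force $g$ to be flat. With three non-collinear sources, the
entries of the metric can no longer be isolated by polarization, as they are in \cite{CRT26,ORS26a}. We push the
volume measure forward by the three distances. This turns the equations into a linear equation $P\psi=Q$ of third
order with analytic coefficients, in which $Q$ is non-negative away from the image of the plane of the sources.
Ellipsoids with foci at two of the sources are characteristic for $P$. In the manner of Holmgren's theorem, we test the
equation against a non-negative solution of the transposed equation, concentrated near the last ellipsoid that touches
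the unknown region. Near the plane of the sources, the required sign comes from a one-dimensional calibration.
\end{itemize}

The test function is a convergent progressing wave, a classical construction for analytic operators
\cite{Lu60,Ha69}. Our counterexamples are related to two earlier ones. Bialy \cite{Bi13} obtained non-flat metrics
whose {\em geodesics} are undeflected in finitely many directions, by prescribing eikonal solutions and solving for the
metric. We use that idea, but the whole wave has to be preserved. Non-flat metrics with the Euclidean volume density
about one point appear in the work of Gilkey and Park \cite{GP21}.

Section \ref{sec:ray} sets up the forward problem and states a result on the distance functions from two sources.
Section \ref{sec:main} states three crucial propositions, deduces the theorems, and then proves the propositions. The
appendices contain the proof of the result of Section \ref{sec:ray} and the construction of the progressing wave.

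\section{The forward problem and the ray geometry}\label{sec:ray}

Throughout, $g$ is admissible. The symbols $\nabla$, $\la\cdot,\cdot\ra$, $\|\cdot\|$, $dV_g$, $d_g$ refer to $g$, while
$|\cdot|$ and $\Delta$ are Euclidean. We use the standard well-posedness theory for $\Box_g$, including finite speed of
propagation: $U_{p,g}=0$ for $t<d_g(p,x)$.

Fix $p\notin\Bbar$. For $h\in C^\infty(\R)$ vanishing for large negative $t$, define
\[
u^h:=U_{p,g}*h',\qquad u_0^h:=\frac{h(t-|x-p|)}{|x-p|},
\]
where the convolution is in $t$. These are the waves generated by $4\pi h(t)\delta(x-p)$ for $g$ and for $g_0$. We have
\begin{equation}\label{eq:diff}
\Box_g(u^h-u_0^h)=(\Delta_g-\Delta)u_0^h .
\end{equation}
The right side is smooth and vanishes outside $B\times\R$, so $u^h-u_0^h$ is smooth. The trace of $U_{p,g}$ on
$\pa B\times\R$ is the distribution whose convolutions with the functions $h'$ are the restrictions of the $u^h$.

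\begin{definition}\label{def:sph}
We say that $g$ is {\em spherical about $p$} if there is a function $\alpha_p$, smooth and positive on
$\R^3\setminus\{p\}$, such that
\[
\|\nabla\alpha_p\|=1,\quad \Delta_g\alpha_p=\frac{2}{\alpha_p}\quad\text{on }\R^3\setminus\{p\},
\qquad\qquad \alpha_p(x)=|x-p|\quad\text{for } x\notin B.
\]
\end{definition}

Such a function is $1$-Lipschitz, and the integral curve of $-\nabla\alpha_p$ starting at $x$ reaches $p$ at time
$\alpha_p(x)$. Hence $\alpha_p=d_g(p,\cdot)$, and these integral curves are the only minimizing geodesics ending at $p$.
Also, $\alpha_p^2$ is smooth on $\R^3$ and $\Delta_g\alpha_p^2=6$.

Suppose $g$ is spherical about several distinct points $p_j$. We write
\[
\alpha_j=\alpha_{p_j},\quad \alpha_j^0=|x-p_j|,\quad d_{ij}=|p_i-p_j|,\quad
c_{ij}=\la\nabla\alpha_i,\nabla\alpha_j\ra,\quad G_{ij}(r)=\frac{r_i^2+r_j^2-d_{ij}^2}{2r_ir_j},
\]
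and $\alpha=(\alpha_j)$, $\alpha^0=(\alpha_j^0)$. The variable $r_j$ is the coordinate on the target of $\alpha_j$, and
$\pa_j=\pa/\pa r_j$. For the Euclidean metric, $c_{ij}=G_{ij}(\alpha^0)$. For smooth functions $f,\tilde f$ of $r$, the
chain rule gives
\begin{equation}\label{eq:chain}
\la\nabla f(\alpha),\nabla\tilde f(\alpha)\ra=\sum_{i,j}c_{ij}\,\pa_if\,\pa_j\tilde f,\qquad
\Delta_g f(\alpha)=\sum_{i,j}c_{ij}\,\pa_i\pa_jf+\sum_j\frac{2}{\alpha_j}\,\pa_jf .
\end{equation}
For $i\ne j$ let
\[
\Omega_{ij}:=\{(r_i,r_j): |r_i-r_j|<d_{ij}<r_i+r_j\}.
\]
A point of $\Omega_{ij}$ determines a Euclidean circle $\{\alpha_i^0=r_i,\ \alpha_j^0=r_j\}$ around the line $p_ip_j$.
We denote its radius by $\rho(r_i,r_j)$ and the position of its center along the line by $z(r_i,r_j)$. We use the same
letters for the compositions of these functions with $\alpha$.

\begin{proposition}\label{prop:circles}
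Suppose $g$ is spherical about the distinct points $p_i,p_j$, and let $\Phi=(\alpha_i,\alpha_j)$.
\begin{enumerate}
\item The complement of $\Phi^{-1}(\Omega_{ij})$ is contained in one geodesic. On $\Phi^{-1}(\Omega_{ij})$ we have
$|c_{ij}|<1$, and the fiber $\Gamma$ of $\Phi$ over any point of $\Omega_{ij}$ is a single smooth closed curve. The
function $\alpha_i+\alpha_j$ has no critical points in $\{\alpha_i+\alpha_j>d_{ij}\}$.
\item The push-forward $\Phi_*(dV_g)$ is the same as for the Euclidean metric. On each fiber $\Gamma$, with arc length
$d\ell$,
\begin{equation}\label{eq:fiber}
\int_\Gamma\frac{d\ell}{\sqrt{1-c_{ij}^2}}=\frac{2\pi\rho}{\sqrt{1-G_{ij}^2}},\qquad
\int_\Gamma\frac{(c_{ij}-G_{ij})\,d\ell}{\sqrt{1-c_{ij}^2}}=0 .
\end{equation}
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:circles}.

\section{Proofs of the theorems}\label{sec:main}

\subsection{The crucial propositions}

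The first proposition converts the data for one source into a geometric condition.

\begin{proposition}\label{prop:data}
Let $p\notin\Bbar$ and $T>|p|+1$. If $U_{p,g}=U_{p,g_0}$ on $\pa B\times(-\infty,T)$, then $g$ is spherical about $p$.
Conversely, if $g$ is spherical about $p$, then $U_{p,g}=H(t-\alpha_p)/\alpha_p$, so $U_{p,g}=U_{p,g_0}$ on
$\pa B\times\R$.
\end{proposition}

The other two are purely geometric.

\begin{proposition}\label{prop:line}
If $g$ is spherical about three distinct points on a line disjoint from $B$, then $g$ is flat.
\end{proposition}

\begin{proposition}\label{prop:triangle}
If $g$ is spherical about three non-collinear points, then $g$ is flat.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:data}, $g$ is spherical about the three sources. By Proposition \ref{prop:line} or
\ref{prop:triangle}, it is flat. Since $(\R^3,g)$ is complete and simply connected, there is an isometry $\Psi$ from it
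onto $(\R^3,g_0)$. On the connected set $\R^3\setminus\Bbar$, the map $\Psi$ coincides with a rigid motion. Composing
with the inverse of that motion makes $\Psi$ the identity outside $B$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

We construct metrics that are spherical about the sources with $\alpha_p=|x-p|$ on all of $\R^3$, and apply the
converse part of Proposition \ref{prop:data}. If such a metric is trivial, say $g=\Psi^*g_0$, then
\begin{equation}\label{eq:triv}
|\Psi(x)-p|=d_g(p,x)=|x-p|\qquad\text{for each of these sources } p.
\end{equation}

(a) We may assume $\Pc=\{p_1,p_2\}$. Let $B'$ be any ball with closure in $B$ and disjoint from the line $p_1p_2$. On $B'$
use the coordinates $(r_1,r_2,\theta)$, where $r_j=|x-p_j|$ and $\theta$ is the angle around that line. The Euclidean
volume is $a\,dr_1\,dr_2\,d\theta$ with $a=r_1r_2/d_{12}$. For a small non-zero $f\in C_c^\infty(B')$, define $g$ by
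\[
g^{-1}=\begin{pmatrix}
1& G_{12}+f_\theta/a& -f_{r_2}/a\\
G_{12}+f_\theta/a& 1& -f_{r_1}/a\\
-f_{r_2}/a& -f_{r_1}/a& b
\end{pmatrix},
\]
where $b$ is the unique function making $\det g^{-1}=a^{-2}$. This is a smooth metric, equal to $g_0$ off $\supp f$.
Clearly $\|\nabla r_1\|=\|\nabla r_2\|=1$, and
\[
\Delta_g r_1=a^{-1}\big(\pa_{r_1}a+\pa_{r_2}(aG_{12}+f_\theta)-\pa_\theta f_{r_2}\big)=\Delta r_1=2/r_1 .
\]
The computation for $r_2$ is the same. So $g$ is spherical about $p_1$ and $p_2$. If $g$ were trivial,
\eqref{eq:triv} would give $\la\nabla r_1,\nabla r_2\ra=G_{12}$. Then $f_\theta=0$, and so $f=0$, a contradiction.

(b) Let $(z,\rho,\theta)$ be cylindrical coordinates around the line. Since the line meets $B$, there is a small
non-zero smooth function $b(z,\rho)$ whose support in $\R^3$ is a compact subset of $B\cap\{\rho>0\}$. Let
\[
g=dz^2+d\rho^2+\rho^2\,(d\theta+b\,dz)^2 .
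\]
Then $\nabla z=\pa_z-b\,\pa_\theta$, $\nabla\rho=\pa_\rho$ and $dV_g=dx$. Hence $\|\nabla f\|$ and $\Delta_gf$ have their
Euclidean values for every function $f(z,\rho)$. So $g$ is spherical about every point of the line outside $\Bbar$. If
$g$ were trivial, \eqref{eq:triv} for two such points would show that $\Psi$ preserves $z$ and $\rho$. Then $\nabla z$
and $\nabla\rho$ would commute, as they do for $g_0$. But their bracket is $b_\rho\,\pa_\theta\not\equiv0$.

(c) Since $T_{p_3}<|p_3|+1$, the ball $B'$ in (a) can be chosen so that $|x-p_3|>T_{p_3}$ on its closure. For
$t<T_{p_3}$, the wave $U_{p_3,g_0}$ vanishes near $B'$, so it solves the equation for $g$ and equals $U_{p_3,g}$. \qed

\subsection{Proof of Proposition \ref{prop:data}}

If $g$ is spherical about $p$, then \eqref{eq:chain} shows that $h(t-\alpha_p)/\alpha_p$ is annihilated by $\Box_g$ for
$x\ne p$. It equals $u_0^h$ for $x$ near $p$, so it is $u^h$. This proves the converse part.

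Now assume that the data agree up to time $T$. Write $U=U_{p,g}$ and $\alpha=d_g(p,\cdot)$.

\step{The data agree for all time.}
Let $h\in C_c^\infty(0,\ep)$, where $t_0:=|p|+1+\ep<T$. Outside $B$, the function $u^h-u_0^h$ solves the free wave
equation. It vanishes for $t<0$, and on $\pa B$ for $t<T$. By conservation of energy it vanishes outside $B$ for
$t<T$. So $u^h$ and $u_0^h$ have the same Cauchy data on $\pa B$, and hence the same energy flux into $B$. Therefore
\begin{equation}\label{eq:energy}
\int_B\big(|\pa_tu^h|^2+\|\nabla u^h\|^2\big)\,dV_g=\int_B\big(|\pa_tu_0^h|^2+|du_0^h|^2\big)\,dx
\end{equation}
for $t<T$, where $d$ is the differential in $x$. Since $u_0^h=0$ on $\Bbar\times[t_0,\infty)$, the right side vanishes at
$t_0$. As $u^h(\cdot,t_0)=0$ on $\pa B$, the Cauchy data of $u^h$ at $t_0$ vanish in $B$. Thus $u^h-u_0^h$ has zero Cauchy
data at $t_0$ on all of $\R^3$, and \eqref{eq:diff} gives
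\begin{equation}\label{eq:late}
u^h=u_0^h\qquad\text{on }\R^3\times[t_0,\infty).
\end{equation}
In particular, $u^h=u_0^h$ outside $B$ for all $t$. By translation in $t$ and a partition of unity, this last statement
holds for every $h$, and so does \eqref{eq:energy} for all $t$. Hence $U=U_{p,g_0}$ on $(\R^3\setminus\Bbar)\times\R$.

Take $h=t_+*\phi_k$, where $\phi_k$ is an approximate identity. Then $\pa_tu^h=U*\phi_k$, and the right side of
\eqref{eq:energy} is bounded independently of $k$ on bounded time intervals. It follows that
$U\in L^2_{loc}(\R^3\times\R)$.

\step{The wave is constant in time behind its front.}
We use the propagation of singularities theorem \cite[Theorem 6.1.1]{DH72}: the wave front set of a solution of
$\Box_gu=0$ is invariant under the null bicharacteristic flow. For small $t>0$ we have $U=U_{p,g_0}$, whose wave front set
contains the conormals to the cone $t=|x-p|$. Following a minimizing geodesic from $p$ to a point $x\notin\Bbar$,
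$x\neq p$, we find that $U$ is singular at $(x,\alpha(x))$. Since $U=U_{p,g_0}$ near this point,
\[
\alpha(x)=|x-p|\qquad\text{for } x\notin B.
\]

Let $h\in C_c^\infty(0,\ep)$ again, and put $u=u^h$. Choose a smooth non-decreasing function $\vartheta$ which vanishes
exactly on $(-\infty,\ep]$, and define
\[
E(t)=\int_B\vartheta(t-\alpha)\big(u_t^2+\|\nabla u\|^2\big)\,dV_g .
\]
On $\pa B$ we have $\vartheta(t-\alpha)u_t=0$, and $\|\nabla\alpha\|\le1$ almost everywhere. Integration by parts gives
\[
E'(t)=\int_B\vartheta'(t-\alpha)\big(u_t^2+\|\nabla u\|^2+2u_t\la\nabla\alpha,\nabla u\ra\big)\,dV_g\ge0 .
\]
By \eqref{eq:late}, $E=0$ for large $t$. So $E\equiv0$, and $u^h=0$ for $t>\alpha(x)+\ep$. Since $u^h=\pa_tU*h$, letting
$h\to\delta$ shows that $\pa_tU=0$ for $t>\alpha(x)$. Also $U=0$ for $t<\alpha(x)$. Hence
\[
U(x,t)=v(x)\,H(t-\alpha(x)),\qquad v\in L^2_{loc}(\R^3),\qquad v=\frac1{|x-p|}\ \text{ outside } B.
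\]

\step{The equations for $\alpha$.}
For $x\ne p$ we have $\Box_g(\pa_tU)=0$, and $\pa_tU=v\,\delta(t-\alpha)$. Pairing with $1$, $t$ and $t^2$ gives
\[
\Delta_gv=0,\qquad\Delta_g(v\alpha)=0,\qquad\Delta_g(v\alpha^2)=2v\qquad\text{on }\R^3\setminus\{p\}
\]
in the sense of distributions. So $v$ and $v\alpha$ are smooth there. Since $v\alpha=1$ outside $B$, the maximum
principle gives $v\alpha\equiv1$. Thus $\alpha=1/v$ is smooth on $\R^3\setminus\{p\}$, and the third equation reads
$\Delta_g\alpha=2/\alpha$. The first one, $\Delta_g\alpha^{-1}=0$, then gives $\|\nabla\alpha\|=1$. \qed

\subsection{Proof of Proposition \ref{prop:line}}

Write $p_2=(1-\lambda)p_1+\lambda p_3$, where $\lambda\ne0,1$. The function
\[
\alpha_2^2-(1-\lambda)\alpha_1^2-\lambda\alpha_3^2+\lambda(1-\lambda)d_{13}^2
\]
is harmonic and vanishes outside $B$, so it is zero. Hence
$\alpha_2\nabla\alpha_2=(1-\lambda)\alpha_1\nabla\alpha_1+\lambda\alpha_3\nabla\alpha_3$. Taking squared norms and comparing
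the two expressions for $\alpha_2^2$, we obtain $c_{13}=G_{13}(\alpha)$.

We work on the dense open set where $(\alpha_1,\alpha_3)\in\Omega_{13}$. By \eqref{eq:chain}, the functions $z$ and $\rho$
of the pair $p_1,p_3$ satisfy the same relations as in Euclidean space. That is, $Y_1=\nabla z$ and $Y_2=\nabla\rho$ are
orthonormal, $\Delta_gz=0$, and $\Delta_g\rho=1/\rho$. So the flows of $Y_1$ and $Y_2$ preserve $dz$, $d\rho$ and the volume
form $\rho^{-1}dV_g$. Define $Y_3$ by
\[
\iota_{Y_3}(\rho^{-1}dV_g)=dz\wedge d\rho .
\]
It is tangent to the fibers, has length $\rho$, and commutes with $Y_1$ and $Y_2$.

The bracket $[Y_1,Y_2]$ annihilates $z$ and $\rho$, so it equals $fY_3$ for a function $f$. The Jacobi identity gives
$Y_3f=0$. By Proposition \ref{prop:circles}(a), $f$ is therefore constant on each fiber. Since the line misses $B$, every
Euclidean circle around it has a point outside $\Bbar$. Such a point belongs to the corresponding fiber, and $f=0$ there.
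Hence the three vector fields commute. Locally $g=dz^2+d\rho^2+\rho^2d\theta^2$ for some function $\theta$, so $g$ is flat.
\qed

\subsection{Proof of Proposition \ref{prop:triangle}}

Let $\Pi$ be the plane of the three points. We label them so that
\begin{equation}\label{eq:label}
x=\sum_j\lambda_jp_j\in\Bbar,\quad\sum_j\lambda_j=1\qquad\Longrightarrow\qquad\lambda_1>0\ \text{ or }\ \lambda_2>0 .
\end{equation}
To do this, take an affine function $l$ which is positive on $\Bbar$ and negative at one of the points, and let $p_3$ be a
point of the three at which $l$ is smallest. If $\lambda_1,\lambda_2\le0$, then $l(x)\le l(p_3)<0$, which proves
\eqref{eq:label}.

Away from the sources, $\alpha$ and $\alpha^0$ map into $\Oc=(0,\infty)^3$. On $\Oc$, let $D$ be the determinant and
$C=(C_{ij})$ the adjugate of the matrix $G=(G_{ij})$, and put
\[
s=r_1+r_2 .
\]
For each $r$ there is a unique $y(r)\in\Pi$ such that $w(r):=r_j^2-|y(r)-p_j|^2$ does not depend on $j$, and $y$ is an affine
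function of $(r_1^2,r_2^2,r_3^2)$. If $r=\alpha^0(x)$, then $y$ is the projection of $x$ to $\Pi$ and $w$ is the squared
distance from $x$ to $\Pi$. In that case $G$ is the Gram matrix of the unit vectors $(x-p_j)/r_j$, so
\begin{equation}\label{eq:Dw}
D=\frac{4\,\mathrm{area}(p_1p_2p_3)^2}{(r_1r_2r_3)^2}\;w .
\end{equation}
By analyticity, \eqref{eq:Dw} holds on all of $\Oc$. The range of $\alpha^0$ in $\Oc$ is $\{D\ge0\}$, and a point with $D=0$
has exactly one preimage, which lies in $\Pi$. For fixed $r_1,r_2$, the function $w$ is concave in $r_3^2$, so
$\{r_3:D\ge0\}$ is an interval.

\step{Step 1. The metric outside an ellipsoid.}
Let $Z\subset\Bbar$ be the closure of the set where $(c_{ij})\ne G(\alpha)$. Let $y_1,y_2$ be orthonormal coordinates of $y$
in $\Pi$, and compose $y_1,y_2,w$ with $\alpha$. Off $Z$, the right sides of \eqref{eq:chain} are analytic expressions in
$r$, whose values we know from the Euclidean case. This gives
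\[
\la\nabla y_a,\nabla y_b\ra=\delta_{ab},\qquad\la\nabla y_a,\nabla w\ra=0,\qquad\|\nabla w\|^2=4w,\qquad\Delta_gw=2
\qquad\text{off } Z.
\]
So $\{w>0\}$ is dense in $\R^3\setminus Z$, and $(y_1,y_2,\sqrt w)$ is a local isometry on that dense set. Hence $g$ is flat
off $Z$, and it suffices to prove that $Z$ is empty.

Suppose it is not. Let $s_*$ be the maximum of $\alpha_1+\alpha_2$ on $Z$, attained at $x_*$, and let $q_*=\alpha(x_*)$.
Since $Z$ has interior points, $s_*>d_{12}$ by Proposition \ref{prop:circles}(a). Put
\[
M=\{\alpha_1+\alpha_2>s_*\},\qquad S=\{\alpha_1+\alpha_2=s_*\},\qquad M^0=\{\alpha_1^0+\alpha_2^0>s_*\}.
\]
The proper function $\alpha_1+\alpha_2$ has no critical points on $M\cup S$, and its large level sets are ellipsoids. So
$S=\pa M$ and $M$ is diffeomorphic to $\mathbb S^2\times\R$. As $M$ is flat and simply connected, the identity map near
infinity extends to a local isometry $\Psi:(M,g)\to(\R^3,g_0)$. The functions $\alpha_j^2-|\Psi-p_j|^2$ are harmonic on
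$M$, hence analytic in flat coordinates, and they vanish near infinity. So they vanish on $M$. It follows that $\Psi$ is a
proper local diffeomorphism from $M$ to $M^0$, with a single sheet over distant points. Therefore
\begin{equation}\label{eq:iso}
\Psi:(M,g)\to(M^0,g_0)\ \text{ is a bijective isometry, and }\ \alpha^0\circ\Psi=\alpha .
\end{equation}
The set $M\setminus\Bbar=M^0\setminus\Bbar$ is the complement of the union of two compact convex sets, so through each of its
points there is a line contained in it. It is therefore connected, and $\Psi$ is the identity on it.

Let $K=\alpha(\Bbar)\cup\alpha^0(\Bbar)$, a compact subset of $\Oc$. For $q\in\Oc$ with $s(q)=s_*$ we record three facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} {\em If $q\in K$, then $D(q)\ge0$.} Indeed, $(c_{ij})=G(\alpha)$ on $S$ by continuity, and $(c_{ij})$ is a
Gram matrix.
\item\label{F2} {\em If $D(q)>0$, then the range of $\alpha$ contains a neighborhood of $q$.} By \eqref{eq:iso} and a
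limiting argument, $q=\alpha(x)$ for some $x\in S$. There $\det(c_{ij})=D(q)>0$, so $\alpha$ is a local diffeomorphism.
\item\label{F3} {\em If $q\in K$ and $D(q)=0$, then $q=\alpha^0(x_0)$ with $x_0\in\Pi\cap\Bbar$.} Let $x_0\in\Pi$ be the
only preimage of $q$ under $\alpha^0$, and suppose $x_0\notin\Bbar$. Then $q=\alpha(x)$ for some $x\in S\cap\Bbar$. Take
$x_k\in M$ tending to $x$. By \eqref{eq:iso}, $\Psi(x_k)\to x_0$. For large $k$, the point $\Psi(x_k)$ is outside $\Bbar$
and so is fixed by $\Psi$. Injectivity gives $x_k=\Psi(x_k)$, and hence $x=x_0$, a contradiction.
\end{enumerate}

\step{Step 2. A linear equation of third order.}
Define signed measures on $\Oc$ by
\[
\mu=\alpha_*(dV_g)-\alpha^0_*(dx),\qquad \nu_{ij}=\alpha_*(c_{ij}\,dV_g)-\alpha^0_*\big(G_{ij}(\alpha^0)\,dx\big),
\]
so that $\nu_{jj}=\mu$. The contributions from outside $B$ cancel, and by \eqref{eq:iso} so do those from $M$ and $M^0$.
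Hence these measures are supported in $K\cap\{s\le s_*\}$. Multiply $\Delta_g\alpha_j=2/\alpha_j$ by $f(\alpha)$, where
$f\in C_c^\infty(\Oc)$, integrate by parts, and subtract the Euclidean identity. With $L_j=\pa_j-2/r_j$, the result is
\begin{equation}\label{eq:div}
L_j\mu+\sum_{i\ne j}\pa_i\nu_{ij}=0,\qquad j=1,2,3 .
\end{equation}

By Proposition \ref{prop:circles}(b), the three two-dimensional marginals of $\mu$ vanish. So the bounded function
\begin{equation}\label{eq:psi}
\psi(r):=-\mu\{r_1'\ge r_1,\ r_2'\ge r_2,\ r_3'\ge r_3\}=\mu\{r_1'\ge r_1,\ r_2'\ge r_2,\ r_3'<r_3\}
\end{equation}
has compact support in $\Oc$, and $\mu=\pa_1\pa_2\pa_3\psi$. Moreover,
\begin{equation}\label{eq:supp}
\supp\psi\subset\{s\le s_*\},\qquad \supp\psi\cap\{s=s_*\}\subset\{D\ge0\}.
\end{equation}
The first inclusion is immediate. For the second, let $s(q)=s_*$ and $D(q)<0$. For $r=q$, the closures of the two octants
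in \eqref{eq:psi} meet $\{s\le s_*\}$ in the two half-lines from $q$ parallel to the $r_3$-axis. One of these misses
$\{D\ge0\}$, and hence misses $K$ by \ref{F1}. By compactness, the corresponding octant misses $\supp\mu$ for all $r$ near
$q$. So $\psi=0$ near $q$.

Let $\{i,j,k\}=\{1,2,3\}$. From \eqref{eq:div},
\[
2\pa_i\pa_j\nu_{ij}=(\pa_kL_k-\pa_iL_i-\pa_jL_j)\mu=\pa_1\pa_2\pa_3(A_k-A_i-A_j)\psi,\qquad A_j:=L_j\pa_j .
\]
The operator $\pa_i\pa_j$ is injective on compactly supported distributions, so $2\nu_{ij}=\pa_k(A_k-A_i-A_j)\psi$. Define
the measure
\begin{equation}\label{eq:Q}
Q:=\sum_{i,j}C_{ij}\nu_{ij}-D\mu=\alpha_*(e\,dV_g)-\alpha_*^0\big(2D(\alpha^0)\,dx\big),\qquad
e:=\sum_{i,j}C_{ij}(\alpha)\,c_{ij}-D(\alpha).
\end{equation}
Since $\operatorname{tr}C-D=2(1-G_{12}G_{13}G_{23})$, we have
\begin{equation}\label{eq:P}
P\psi=Q,\qquad P:=\sum_{i<j}C_{ij}\,\pa_k(A_k-A_i-A_j)+2(1-G_{12}G_{13}G_{23})\,\pa_1\pa_2\pa_3 ,
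\end{equation}
where $k$ denotes the remaining index. The coefficients of $P$ are analytic on $\Oc$ and do not depend on $g$.

\step{Step 3. A non-negative weight annihilated by $Q$.}
The principal symbol of $P$ is
\[
\sigma_P(r,\xi)=\sum_{i<j}C_{ij}\,\xi_k(\xi_k^2-\xi_i^2-\xi_j^2)+2(1-G_{12}G_{13}G_{23})\,\xi_1\xi_2\xi_3 .
\]
It vanishes at $\xi=ds=(1,1,0)$. Using $C_{ij}=G_{ik}G_{jk}-G_{ij}$, we find the bicharacteristic vector field
\[
X:=\pa_\xi\sigma_P(r,ds)\cdot\pa_r=2(1+G_{12})\big[(G_{13}-G_{23})(\pa_1-\pa_2)+(1-G_{13}G_{23})\,\pa_3\big].
\]
Thus $Xs=0$. We claim that
\begin{equation}\label{eq:mono}
Xr_3>0\qquad\text{on }\{s=s_*,\ D\ge0\}.
\end{equation}
First, $1+G_{12}=(s_*^2-d_{12}^2)/(2r_1r_2)>0$. Second, $r=\alpha^0(x)$ for some $x$, so $G_{13}G_{23}\le1$. Equality would make
the three vectors $x-p_j$ parallel, which is impossible for non-collinear points. This proves \eqref{eq:mono}.

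By \eqref{eq:supp}, \ref{F1} and \eqref{eq:mono}, the compact set $(\supp\psi\cap\{s=s_*\})\cup\{q_*\}$ has a compact
neighborhood on which $Xr_3>0$. Follow the integral curve of $X$ through $q_*$ in both directions until it first reaches
the boundary of this neighborhood. We obtain a compact arc $\gamma\subset\{s=s_*\}$ on which $Xr_3>0$. It contains $q_*$ as
an interior point, and its end points are not in $\supp\psi$.

Let $\beta$ solve $X\beta=0$ near $\gamma$, with $\beta=r_1-r_1(q_*)$ on the plane $r_3=r_3(q_*)$. Then $(r_3,s,\beta)$ are
analytic coordinates near $\gamma$, in which
\[
\gamma=\{r_-\le r_3\le r_+,\ s=s_*,\ \beta=0\}.
\]
Since $Xr_3\ne0$, the equation $\sigma_P(r,d\varphi)=0$ can be solved for $\pa\varphi/\pa r_3$ when $d\varphi$ is near $ds$.
Prescribe $\varphi=s-s_*-\kappa\beta^2$ on the plane $r_3=r_3(q_*)$. For $\kappa=0$ the solution is $s-s_*$. For small
$\kappa$, the method of characteristics gives a solution on a fixed neighborhood of $\gamma$, analytic in $(r,\kappa)$. The
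characteristic strips starting on $\beta=0$ do not depend on $\kappa$, so $\varphi-(s-s_*)$ vanishes to second order on
$\beta=0$. Also $\pa_\kappa\varphi|_{\kappa=0}$ is annihilated by $X$, so it equals $-\beta^2$. Hence
$\varphi=s-s_*-\kappa\beta^2(1+O(\kappa))$. Fixing a small $\kappa>0$, we have
\begin{equation}\label{eq:phase}
\varphi\le s-s_*-\tfrac\kappa2\beta^2\ \text{ near }\gamma,\qquad \varphi=0\ \text{ and }\ d\varphi=ds\ \text{ on }\gamma .
\end{equation}

Proposition \ref{prop:wave} now provides a positive analytic function $A(r,\tau)$ near $\gamma\times\{0\}$ such that the
$C^3$ functions
\[
\chi_\ep:=(\varphi+\ep)_+^4\,A(r,\varphi+\ep)
\]
satisfy $P^t\chi_\ep=0$, where $P^t$ is the transpose of $P$. For small $\delta>0$ and all small $\ep>0$, they are defined
near the box
\[
\Nc=\{r_-\le r_3\le r_+,\ |s-s_*|\le\delta,\ |\beta|\le\delta\}.
\]
Put
\[
\Nc_\ep=\{r\in\Nc: s\le s_*,\ \varphi\ge-\ep\},\qquad \omega_\ep=\chi_\ep\,\mathbf 1_{\Nc_\ep}.
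\]
By \eqref{eq:phase}, $\varphi\le0$ on $\Nc_\ep$, and the compact sets $\Nc_\ep$ decrease to $\gamma$ as $\ep\downarrow0$. So for
small $\ep$ the set $\supp\psi\cap\Nc_\ep$ lies in the interior of $\Nc$. Choose a smooth cutoff $\vartheta$, supported in that
interior and equal to $1$ near this set. At every other point of $\supp\psi\cap\Nc$ we have $\varphi<-\ep$, so $\chi_\ep$
vanishes nearby. Hence $\vartheta\chi_\ep=\omega_\ep$ and $P^t(\vartheta\chi_\ep)=0$ on $\supp\psi$. By \eqref{eq:P},
\begin{equation}\label{eq:zero}
\int\omega_\ep\,dQ=\int\vartheta\chi_\ep\,dQ=\int\psi\,P^t(\vartheta\chi_\ep)\,dr=0 .
\end{equation}

\step{Step 4. The sign of $Q$.}
{\bf Claim.} {\em For each $q=(q_1,q_2,q_3)\in\gamma$ there are an open interval $I_q\ni q_3$ and a number $\ep_q>0$ with the
following property. If $\ep<\ep_q$, $I\subset I_q$ is an interval, and $\omega=\omega_\ep\mathbf 1_{\{r_3\in I\}}$, then
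$\int\omega\,dQ\ge0$. Equality implies that $(c_{ij})=G(\alpha)$ almost everywhere on $\{\omega(\alpha)>0\}$.}

\smallskip
By shrinking $I_q$ and $\ep_q$, we can place the support of $\omega$ in any given neighborhood of $q$. If $q\notin K$, we
arrange that it misses $K$. Then $\int\omega\,dQ=0$ and $\{\omega(\alpha)>0\}$ misses $\Bbar$, so the claim holds.

Let $q\in K$. By \ref{F1}, \ref{F3} and \eqref{eq:label}, there are two possibilities. Either $D(q)>0$, or $q=\alpha^0(x_0)$
with $x_0=\sum\lambda_jp_j\in\Pi$ and one of $\lambda_1,\lambda_2$ positive. The argument below is symmetric in the indices
$1$ and $2$, so in the second case we assume $\lambda_2>0$. In both cases $(q_1,q_3)\in\Omega_{13}$.

Take cylindrical coordinates $(z,\rho,\theta)$ around the line $p_1p_3$, in which $p_2=(z',\rho',0)$. For
$(r_1,r_3)\in\Omega_{13}$ define
\[
\zeta(r):=\frac{(z-z')^2+\rho^2+\rho'^2-r_2^2}{2\rho\rho'} .
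\]
Then $(r_1,r_3,\zeta)$ are coordinates, $\pa s/\pa\zeta<0$, and $\zeta(\alpha^0)=\cos\theta$. In the first case
$|\zeta(q)|<1$, and in the second $\zeta(q)=1$. Since $w=\rho^2(1-\zeta^2)$, equation \eqref{eq:Dw} gives $D=k\,(1-\zeta^2)$
with a positive analytic function $k$. Furthermore,
\[
\sum_{i,j}C_{ij}\,dr_i\,dr_j=k\big[(1-\zeta^2)(dz^2+d\rho^2)+\rho^2d\zeta^2\big].
\]
Indeed, where $D>0$ both sides are $D$ times the Euclidean metric, and the identity extends by analyticity. From now on we
write $\zeta$ for $\zeta(\alpha)$, and we abbreviate $c=c_{13}$ and $G=G_{13}$. The function $e$ in \eqref{eq:Q} becomes
\[
e=k\big[(1-\zeta^2)\Lambda+\rho^2\|\nabla\zeta\|^2\big],\qquad \Lambda:=\|\nabla z\|^2+\|\nabla\rho\|^2-1 .
\]
Since $dz^2+d\rho^2=(dr_1^2-2G\,dr_1dr_3+dr_3^2)/(1-G^2)$, we have
\begin{equation}\label{eq:Lambda}
\Lambda=1-\frac{2G(c-G)}{1-G^2}=J^2+\frac{(c-G)^2}{1-G^2},\qquad J:=\Big(\frac{1-c^2}{1-G^2}\Big)^{1/2}>0 .
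\end{equation}

On a fiber $\Gamma$ of $(\alpha_1,\alpha_3)$, introduce the parameter $t$ by $dt=\Lambda\,d\ell/(\rho J)$. By \eqref{eq:fiber}
and the first expression in \eqref{eq:Lambda},
\begin{equation}\label{eq:2pi}
\int_\Gamma dt=2\pi .
\end{equation}
Let a dot denote $d/dt$. By the second expression in \eqref{eq:Lambda},
\begin{equation}\label{eq:grad}
\frac{\rho^2\|\nabla\zeta\|^2}{\Lambda}\ \ge\ \frac{\rho^2}{\Lambda}\Big(\frac{d\zeta}{d\ell}\Big)^2=\frac{\Lambda}{J^2}\,\dot\zeta^2\ \ge\ \dot\zeta^2 .
\end{equation}
For fixed $(r_1,r_3)$, let $m$ be $k\omega$ regarded as a function of the coordinate $\zeta$, extended by zero. The coarea
formula gives
\[
dV_g=\frac{d\ell\,dr_1\,dr_3}{\sqrt{1-c^2}}=\frac{\rho}{\sqrt{1-G^2}}\;\frac{dt}{\Lambda}\,dr_1\,dr_3 .
\]
So \eqref{eq:Q} and \eqref{eq:grad} imply
\begin{gather}
\int\omega\,dQ\ \ge\ \iint\frac{\rho}{\sqrt{1-G^2}}\;W(r_1,r_3)\,dr_1\,dr_3,\label{eq:W}\\
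W:=\int_\Gamma m(\zeta)\big(1-\zeta^2+\dot\zeta^2\big)\,dt-\int_{-\pi}^{\pi}2\,m(\cos t)\sin^2t\,dt .\nonumber
\end{gather}

We show below that
\begin{equation}\label{eq:goal}
W\ge0,\quad\text{and}\quad W=0\ \Longrightarrow\ \dot\zeta^2=1-\zeta^2>0\ \text{ a.e. on }\Gamma\cap\{m(\zeta)>0\}.
\end{equation}
This proves the claim. Indeed, it gives $\int\omega\,dQ\ge0$. If the integral is zero, then almost everywhere on
$\{\omega(\alpha)>0\}$ we have $\dot\zeta^2=1-\zeta^2>0$ and equality throughout \eqref{eq:grad}. At such a point $c=G$, the
vector $\nabla\zeta$ is orthogonal to $\nabla\alpha_1$ and $\nabla\alpha_3$, and $\rho^2\|\nabla\zeta\|^2=1-\zeta^2$. These are
the Euclidean inner products for the coordinates $(r_1,r_3,\zeta)$, so all the $c_{ij}$ equal $G_{ij}(\alpha)$ there.

\smallskip
{\em The case $D(q)>0$.} By \ref{F2}, the range of $\alpha$ contains a coordinate box around $q$ on which $|\zeta|<1$. We
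take the support of $\omega$ in the interior of this box. Since $\Gamma$ is a closed curve, $\zeta$ takes each value in
$\supp m$ at least twice on $\Gamma$. Therefore
\[
\int_\Gamma m(\zeta)\big(1-\zeta^2+\dot\zeta^2\big)\,dt\ \ge\ 2\int_\Gamma m(\zeta)\sqrt{1-\zeta^2}\;|\dot\zeta|\,dt
\ \ge\ 4\int_{-1}^1m(\eta)\sqrt{1-\eta^2}\,d\eta .
\]
The last expression equals the second integral in $W$. Equality in the first inequality forces $\dot\zeta^2=1-\zeta^2$ almost
everywhere on $\{m(\zeta)>0\}$. This proves \eqref{eq:goal}.

\smallskip
{\em The case $\zeta(q)=1$.} Here the factor $1-\zeta^2$ may be negative, and we use the monotonicity of the weight. Let
$\zeta_*=\zeta_*(r_1,r_3)$ be the value of $\zeta$ at which $s=s_*$. We may assume $\zeta_*>1/2$. The function $m$ vanishes on
$(-\infty,\zeta_*)$. It is $C^1$ on $[\zeta_*,\infty)$, because $\Nc_\ep$ does not reach the faces $|s-s_*|=\delta$ and
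$|\beta|=\delta$ of $\Nc$. Where $m>0$, it is the product of $(\varphi+\ep)^4$ and a positive function whose logarithmic
derivative is bounded uniformly in $\ep$. There $0<\varphi+\ep\le\ep$. Also, by \eqref{eq:phase}, $\pa\varphi/\pa\zeta$ is
bounded above by a negative constant near $q$. So, for small $\ep$,
\begin{equation}\label{eq:decay}
m'\le-3m\qquad\text{on }[\zeta_*,\infty).
\end{equation}

The part of $\Gamma$ in $M$ is $\{\zeta<\zeta_*\}$. By \eqref{eq:iso}, $\Psi$ maps it isometrically onto the part
$\{\cos\theta<\zeta_*\}$ of the corresponding Euclidean circle. On it $\zeta=\cos\theta$ and $\Lambda=J=1$, so $dt=d\theta$.
If $\zeta_*\ge1$, then \eqref{eq:2pi} shows that $\zeta=\cos t$ on all of $\Gamma$ for a suitable origin of $t$, and
\eqref{eq:goal} is clear.

If $\zeta_*<1$, put $t_*=\arccos\zeta_*$. By \eqref{eq:2pi}, we can parametrize $\Gamma$ by $t\in[-\pi,\pi]$ so that
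$\zeta=\cos t$ for $|t|\ge t_*$. On $[-t_*,t_*]$, both $\zeta(t)$ and $\cos t$ are at least $\zeta_*$, and both equal $\zeta_*$
at the end points. Only this interval contributes to $W$. For $\eta\ge\zeta_*$ define
\[
Y(\eta)=\int_{\zeta_*}^\eta m,\qquad V(t,\eta)=m(\eta)(\cos^2t-\eta^2)+2\,Y(\eta)\cos t .
\]
A direct computation gives
\[
m(\zeta)\big(1-\zeta^2+\dot\zeta^2\big)=m(\zeta)\,(\dot\zeta+\sin t)^2+V(t,\zeta)-\frac{d}{dt}\big(2\,Y(\zeta)\sin t\big).
\]
Apply this identity to $\zeta(t)$ and to $\cos t$, integrate, and subtract. The boundary terms vanish, so
\[
W=\int_{-t_*}^{t_*}\Big[m(\zeta)\,(\dot\zeta+\sin t)^2+V(t,\zeta)-V(t,\cos t)\Big]\,dt .
\]
Next,
\[
\pa_\eta V(t,\eta)=(\eta-\cos t)\big[-m'(\eta)(\eta+\cos t)-2m(\eta)\big].
\]
We have $\eta+\cos t\ge2\zeta_*>1$, so by \eqref{eq:decay} the bracket is at least $m(\eta)$. Hence
\[
V(t,\zeta)-V(t,\cos t)\ \ge\ \int_{\cos t}^{\zeta}(\eta-\cos t)\,m(\eta)\,d\eta\ \ge\ 0 .
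\]
Thus $W\ge0$. If $W=0$, then $\zeta=\cos t$ and $\dot\zeta=-\sin t$ almost everywhere on $\{m(\zeta)>0\}$. This proves
\eqref{eq:goal}, and with it the claim.

\step{Step 5. Conclusion.}
Partition $[r_-,r_+]$ into finitely many intervals, each contained in some $I_q$, and take $\ep$ small. By \eqref{eq:zero},
the corresponding integrals in the claim add up to zero. They are non-negative, so each of them vanishes. Hence
$(c_{ij})=G(\alpha)$ almost everywhere on $\{\omega_\ep(\alpha)>0\}$. The same equality holds on $M$. Since $q_*$ is interior
to $\Nc$ and $\varphi(q_*)=0$, these two sets together cover a neighborhood of $x_*$. By continuity, $(c_{ij})=G(\alpha)$ in
that neighborhood. This contradicts $x_*\in Z$. So $Z$ is empty, and $g$ is flat. \qed

\begin{appendices}

\section{Proof of Proposition \ref{prop:circles}}\label{app:circles}

(a) We have $d_g(p_i,p_j)=\alpha_i(p_j)=d_{ij}$, so $\Phi$ takes values in $\overline{\Omega_{ij}}$ by the triangle inequality.
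If $\Phi(x)\in\pa\Omega_{ij}$, then $x$, $p_i$ and $p_j$ lie on one minimizing geodesic. The minimizing geodesic from $p_i$ to
$p_j$ is unique, so $x$ lies on its complete extension.

Suppose $\nabla\alpha_i=\pm\nabla\alpha_j$ at $x$, where we may assume $\alpha_i(x)\le\alpha_j(x)$. The geodesic from $x$ with
initial velocity $-\nabla\alpha_i$ reaches $p_i$ at time $\alpha_i(x)$. Until then it is also an integral curve of
$\mp\nabla\alpha_j$. Hence
\[
d_{ij}=\alpha_j(p_i)=\alpha_j(x)\mp\alpha_i(x).
\]
This proves that $|c_{ij}|<1$ on $\Phi^{-1}(\Omega_{ij})$, and also the statement about critical points. So $\Phi$ is a proper
submersion over the connected set $\Omega_{ij}$. By Ehresmann's theorem all its fibers are diffeomorphic, and for large $r_i$
the fibers are Euclidean circles.

(b) Let $\Phi^0=(\alpha_i^0,\alpha_j^0)$. On $(0,\infty)^2$, consider the measures
\[
\mu=\Phi_*(dV_g)-\Phi^0_*(dx),\qquad \nu=\Phi_*(c_{ij}\,dV_g)-\Phi_*^0\big(G_{ij}(\alpha^0)\,dx\big).
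\]
They have compact support, since the contributions from outside $B$ cancel. For $f\in C_c^\infty((0,\infty)^2)$, integration
by parts gives
\[
\int\Big(\pa_if(\Phi)+c_{ij}\,\pa_jf(\Phi)+\frac{2}{\alpha_i}f(\Phi)\Big)\,dV_g=0 .
\]
The same holds with $i$ and $j$ interchanged, and for the Euclidean metric. With $L_i=\pa_i-2/r_i$, this means
\[
L_i\mu+\pa_j\nu=0,\qquad L_j\mu+\pa_i\nu=0 .
\]
Hence $(\pa_iL_i-\pa_jL_j)\mu=0$. For $\tilde\mu=\mu/(r_ir_j)$ this reads $(\pa_i^2-\pa_j^2)\tilde\mu=0$. As $\tilde\mu$ has
compact support, taking Fourier transforms shows that $\tilde\mu=0$. Then $\pa_j\nu=0$, so $\nu=0$ as well.

By the coarea formula, the densities of $\Phi_*(dV_g)$ and $\Phi_*(c_{ij}\,dV_g)$ on $\Omega_{ij}$ are the continuous functions
\[
\int_\Gamma\frac{d\ell}{\sqrt{1-c_{ij}^2}},\qquad\int_\Gamma\frac{c_{ij}\,d\ell}{\sqrt{1-c_{ij}^2}} .
\]
Equating them with their Euclidean values gives \eqref{eq:fiber}. \qed

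\section{Progressing waves}

The construction below is of the type found in \cite{Lu60,Ha69}. We need convergence near a whole bicharacteristic arc, not
only near a point, so we give the proof. It uses weighted supremum norms of Nagumo's type.

\begin{proposition}\label{prop:wave}
Let $P$ be a third order linear differential operator with real, analytic coefficients on an open subset of $\R^3$. Let
$\varphi$ be a real analytic solution of $\sigma_P(r,d\varphi)=0$. Let $\gamma$ be an embedded compact integral arc of
$X_\varphi:=\pa_\xi\sigma_P(r,d\varphi)\cdot\pa_r$, on which $X_\varphi\ne0$. Then there is a positive analytic function
$A(r,\tau)$ near $\gamma\times\{0\}$ such that, for every $\ep\in\R$,
\[
P^t\big[(\varphi+\ep)_+^4\,A(r,\varphi+\ep)\big]=0
\]
wherever the function in brackets is defined.
\end{proposition}

\begin{proof}
Since $\sigma_P(r,d\varphi)=0$, for all $C^3$ functions $a(r)$ and $h(\tau)$ we have
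\[
P^t\big(a\,h(\varphi)\big)=h''(\varphi)\,T_1a+h'(\varphi)\,T_2a+h(\varphi)\,T_3a .
\]
Here $T_j$ is an operator of order at most $j$ with analytic coefficients, and $T_1$ is $-X_\varphi$ plus a function. Choose
analytic coordinates $(t,x')\in\R\times\R^2$ near $\gamma$, in which $-X_\varphi=\pa_t$ and $\gamma=[-t_0,t_0]\times\{0\}$. Let
$a_0>0$ be an analytic solution of $T_1a_0=0$. The series
\[
\sum_{k\ge0}a_0\,b_k\,\frac{(\varphi+\ep)_+^{k+4}}{(k+4)!}
\]
is a formal solution if $b_{-1}=0$, $b_0=1$ and
\[
\pa_tb_k=\tilde T_2b_{k-1}+\tilde T_3b_{k-2},\qquad b_k|_{t=0}=0,\qquad k\ge1,
\]
where $\tilde T_jb=-a_0^{-1}T_j(a_0b)$.

Choose a norm $N$ on the real vector space $\mathbb C$ whose open unit ball is a thin neighborhood of $[-t_0,t_0]$. For
$R>0$, set
\[
d(t,x')=1-N(t)-R\,|x'|,\qquad (t,x')\in\mathbb C\times\mathbb C^2 .
\]
If the unit ball is thin enough and $R$ is large enough, the coefficients of the $\tilde T_j$ extend to bounded holomorphic
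functions on the convex set $\{d>0\}$, which contains $\gamma$. For holomorphic $f$ on this set, put
$[f]_n=\sup d^{\,n}|f|$. Then $[f]_{n+1}\le[f]_n$. Below, $C$ denotes constants independent of $n$ and $k$.

Cauchy's estimate on a disc of radius comparable to $d/(n+2)$ gives, for every first order derivative $\pa$,
\[
[\pa f]_{n+1}\le C(n+1)\,[f]_n,\qquad n\ge0 .
\]
Integration along the segment from $(0,x')$ to $(t,x')$ gives, for $n\ge1$,
\[
\Big|\int_0^tf\Big|\le|t|\,[f]_{n+1}\int_0^1\big(1-\lambda N(t)-R|x'|\big)^{-n-1}d\lambda\le\frac Cn\,[f]_{n+1}\,d^{-n}.
\]
Consequently,
\[
[b_k]_k\le\frac Ck\Big([\tilde T_2b_{k-1}]_{k+1}+[\tilde T_3b_{k-2}]_{k+1}\Big)
\le C\big(k\,[b_{k-1}]_{k-1}+k^2\,[b_{k-2}]_{k-2}\big),
\]
where the last term is absent for $k=1$. By induction, $[b_k]_k\le C_1^k\,k!$ for some $C_1$. Since $d$ is bounded below near
$\gamma$, the series
\[
A(r,\tau)=a_0(r)\sum_{k\ge0}\frac{b_k(r)\,\tau^k}{(k+4)!}
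\]
converges in a complex neighborhood of $\gamma\times\{0\}$. As $A(r,0)=a_0/24>0$, it is positive on a smaller real
neighborhood. The formal computation is valid where $\varphi+\ep>0$. The function in the statement is $C^3$ and vanishes
where $\varphi+\ep\le0$, so the equation holds everywhere.
\end{proof}

\end{appendices}

\end{document}
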